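# Synthesis from Monadic Second-Order Specifications with Mean-Payoff Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Büchi–Landweber theorem solves the synthesis problem for all of monadic second-order logic (MSO). With mean-payoff objectives, exact synthesis is decidable only in small fragments: Boolean combinations of thresholds, or hidden signals, already make it undecidable. We show that approximate synthesis needs no such restriction. We consider MSO extended with running averages, continuous connectives, and arbitrarily nested suprema and infima over sets and positions. Every game specified in this logic has a value, the value is computable to any precision, and ε-optimal strategies can be constructed for both players. The proof shows that whatever a player can force in a game of one computable length, he can force approximately in games of every multiple of that length, and conversely, as far as a given formula can see.

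## 1 Introduction

Qualitative synthesis rests on two theorems. MSO over infinite words is decidable [6], and games with MSO winning conditions are determined and effectively solvable [7]. A specifier may therefore combine properties, negate them and hide signals, in any order, without losing automatic synthesis.

Quantitative synthesis has no comparable foundation. Bohy, Bruyère, Filiot and Raskin [2] solve it for an LTL formula in conjunction with mean-payoff thresholds, and small steps beyond this lead to undecidability. It suffices to allow Boolean combinations of thresholds [16], or to hide some signals from the controller [12].

These negative results concern exact thresholds, whereas a designer is usually content with an ε-optimal controller. We ask how much of the Büchi–Landweber theorem survives when an arbitrarily small error is allowed. The answer is that determinacy and effective synthesis hold for the whole logic.

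**Example 1.** A server receives requests $R$ and issues grants $G$. A set $F$ of grants, invisible to the server, is lost, subject to an ω-regular fault model. Let $Q(R,G,F)\in[0,1]$ combine an LTL requirement with several long-run averages. The robust quality of a schedule is $q(R,G)=\inf_F Q(R,G,F)$. We may want a server whose robust quality is close to the best achievable in hindsight, that is, one that minimizes
$$\sup_{G'} q(R,G')-q(R,G).$$
This specification alternates set quantifiers above mean-payoff terms. Our result yields a server that is optimal up to any given ε.

**Contributions.** Section 2 defines the logic MSO[avg]. Section 3 states the main result (Theorem 2) and reduces it to a statement on finite games (Theorem 3). The rest of the paper proves that statement.

The difficulty is that a formula with nested quantifiers can inspect a word at every scale, and the opponent chooses at which scales to create patterns. The proof has four steps.

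1. Section 4 introduces finitely many superadditive statistics of a word, obtained by optimally placing disjoint windows.
2. Section 5 shows that stretches on which these statistics are nearly uniform can be reordered. The main error does not accumulate when reorderings are nested.
3. Section 6 plays a long game against a short one. Uniform stretches are used to advance the two games at different speeds. A bounded potential shows that non-uniform stretches are rarely deeply nested.
4. Section 7 uses the same decomposition to eliminate one set quantifier, which closes an induction on quantifier depth.

This is a computability result. The bounds are very large, and we make no claim of efficiency.

**Related works.** Exact algorithms are known for conjunctions of mean-payoff objectives [2,17] and for restricted games with partial observation [13]. Mean-payoff automaton expressions [8] form a decidable class of quantitative languages [9] closed under pointwise operations. They have no quantifiers, and their games are undecidable [16]. Prefix averages were added to temporal logic in [4]. Exact extensions of MSO by cardinality constraints or non-regular languages are typically undecidable [3,14]. Our averages are taken from the start of the play; for averages over intervals selected by temporal operators, even approximation is undecidable [5].

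The closest positive result that we know is the approximate comparison of distance automata by Colcombet and Daviaud [11]. It concerns finite words, one level of nondeterminism, and no game. Vieille's theorem on weak approachability [18] is an ancestor of Theorem 3, for repeated games without states or quantifiers.

We borrow the composition method [15], Colcombet's deterministic version of Simon's factorization theorem [10], and Blackwell's steering argument [1]. We also use the energy-increment method of regularity lemmas, a Vitali covering argument, and the follow-the-leader estimate from online learning.

## 2 Problem statement

### 2.1 Preliminaries

*Games –* The signals are partitioned into inputs $I$ and outputs $O$. In each round, Player $O$ chooses $o\subseteq O$, then Player $I$ chooses $i\subseteq I$, and the letter $o\cup i$ is produced. Strategies are deterministic and depend on the whole history.

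*Words with durations –* Each letter of a finite word carries a positive real *duration*. The *length* $|x|$ is the sum of the durations, and $tx$ is $x$ with all durations multiplied by $t$. In plays, durations are 1. Factors consist of whole letters.

A *congruence* always has finite index and ignores durations. Given a congruence $\equiv$, let $\equiv_0$ be $\equiv$. Write $x\equiv_{r+1}y$ if every factorization $x=x_1x_2$ is matched by some $y=y_1y_2$ with $x_i\equiv_r y_i$, and conversely. These are increasingly fine congruences.

*Monadic distances –* A distance of *rank 0* on an alphabet $A$ is given by a congruence. Inequivalent words are at distance $\infty$. For equivalent words, the distance is the $\ell_1$ distance between the vectors that give the total duration of each letter.

A distance of *rank $k+1$* on $A$ is given by a distance $d$ of rank $k$ on some $A\times B$. It is the Hausdorff distance, with respect to $d$, between the sets of all $B$-labellings of the two words.

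**Lemma 1.** Let $d$ be a monadic distance.

(a) It is a pseudometric with $d(tx,ty)=t\,d(x,y)$ and $d(xx',yy')\le d(x,y)+d(x',y')$. Changing durations by a total of $e$ moves a word by at most $e$.

(b) The relation $d(x,y)<\infty$ is a congruence $\sim_d$, and it implies $d(x,y)\le |x|+|y|$.

(c) Every set of words of length 1 has an ε-net of computably bounded size.

(d) Let $\Delta$ be a finite family of words of length 1. Read words over $\Delta$ as words over $A$ by substitution. For every $\varepsilon>0$ there is a distance $\tilde d$ on $\Delta$, of the same rank, with $d(x,y)\le\tilde d(x,y)+\varepsilon(|x|+|y|)$.

*Proof.* We use induction on the rank. For (a)–(c), the labellings of a product are the products of labellings, and a net of size $n$ gives a net of size $2^n$ for subsets. For (d), pull back the congruence at rank 0. At higher rank, choose for each member of $\Delta$ an $\varepsilon/2$-net of its labellings, indexed by a common set $B'$. Then apply the induction hypothesis to $\Delta\times B'$. ∎

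*Loops –* Automata are deterministic, complete and accessible, with states $1,\dots,H$. A *run* is a word whose letters are tagged consistently with states; it may start in any state. Its *interior* states are those between two of its letters. Its *top* is the largest interior state, or 0 if there is none. A *γ-loop* is a nonempty run from $\gamma$ to $\gamma$ with top at most $\gamma$.

**Theorem 1 ([10]).** For every congruence $\equiv$, one can construct an automaton such that $xy\equiv x$ for every state $\gamma$ and all γ-loops $x,y$.

This is the deterministic forward Ramseyan split of [10], with the states numbered compatibly with the levels of the split.

### 2.2 Synthesis with averages

The formulas of MSO[avg] take values in $[0,1]$ on infinite words:
$$\varphi::=\psi\mid \mathrm{avg}(X,x)\mid\Theta(\varphi,\dots,\varphi)\mid\sup_X\varphi\mid\inf_X\varphi\mid\sup_x\varphi\mid\inf_x\varphi .$$
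Here $\psi$ is any MSO formula, with value 0 or 1, and $\mathrm{avg}(X,x)=|X\cap[0,x]|/(x+1)$. The connective $\Theta:[0,1]^n\to[0,1]$ is any continuous piecewise affine function with rational data. A *specification* is a formula whose free variables are the signals.

Lower and upper limits are definable. For instance, $\liminf_x\varphi=\sup_y\inf_x\max(x<y,\varphi)$. After rescaling the weights, the logic thus contains the specifications of [2], mean-payoff automaton expressions, and nondeterministic limit-average automata.

Player $O$ wants to maximize the value of the specification on the outcome, and Player $I$ wants to minimize it.

## 3 Computability of the value

**Theorem 2.** Given a specification $\varphi$ of MSO[avg] and a rational $\varepsilon>0$, one can compute a rational $\nu$ and programs for two strategies. One guarantees $\varphi\ge\nu-\varepsilon$ for Player $O$, and the other guarantees $\varphi\le\nu+\varepsilon$ for Player $I$. In particular, the game has a value, and this value is a computable real.

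The proof relies on the following change of horizon.

**Theorem 3.** Given a monadic distance $d$ and $\varepsilon>0$, one can compute $N$ with the following property. Let $M$ be a multiple of $N$. Take a strategy of either player in the $M$-round game and a strategy of the other player in the $N$-round game. Then they have outcomes $u$ and $v$, respectively, with $d(u/M,v/N)\le\varepsilon$.

*Proof of Theorem 2.* Let $k$ be the nesting depth of suprema and infima, and code positions as singletons. Let $d$ be the rank-$k$ distance with labels in $\{0,1\}$ whose congruence is MSO-equivalence, at a quantifier rank sufficient for all MSO atoms and for recognizing singletons. Fix an integer $q$, and take $N$ from Theorem 3.

Cut a play into a *head* of length $qN$ followed by *blocks* of lengths $n_i=2^{\lfloor i/q\rfloor}N$, for $i\ge0$. Each block is at least $q$ times shorter than the prefix before it. We evaluate formulas on words with durations by weighting the averages.

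Suppose that two infinite words have the same head, and that their $i$-th blocks have length $n_i$ and are at distance at most $\varepsilon n_i$, for all $i$. Then their values differ by at most $C_\varphi(\varepsilon+1/q)$, for a computable constant $C_\varphi$. Indeed, a quantified set in one word can be copied on the head and answered block by block, using the definition of $d$. At the atoms, MSO formulas have the same truth value by composition. Corresponding positions lie in the same block, so averages differ by at most $\varepsilon+2/q$. Finally, the connectives are Lipschitz.

Now consider the *compressed game*. After the head, every block has $N$ rounds, and the letters of block $i$ have duration $2^{\lfloor i/q\rfloor}$. Durations double every $qN$ letters. Hence an average at position $x$ is determined up to ε by $x \bmod qN$ and a bounded number of preceding letters, with finitely many exceptional early positions.

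Replace each average by this finite-valued, MSO-definable approximation. The resulting payoff takes finitely many rational values, and its level sets are effectively ω-regular [6]. By [7], we can compute its value $\nu$ and optimal strategies.

Either optimal strategy transfers to the real game. Copy it on the head. At block $i$, its residual is an $N$-round strategy. By Theorem 3, the opponent cannot force an $n_i$-round word that is ε-far, after normalization, from all outcomes of this residual. Finite games are determined, so the player can force a word that is ε-close to one such outcome. He finds such a strategy by exhaustive search, and continues the compressed play from that outcome.

This guarantees $\nu$ up to $O(C_\varphi(\varepsilon+1/q))$, which can be made arbitrarily small. ∎

**Corollary 1.** The following are computable to any precision:

1. the supremum and infimum of a formula over a nonempty ω-regular language, and in particular $\sup_w(\mathcal A(w)-\mathcal B(w))$ for nondeterministic limit-average automata;
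2. the value that a player with partial observation can guarantee, by a deterministic strategy, for any MSO[avg] objective on a finite arena;
3. the set of threshold vectors achievable for a tuple of specifications, in Hausdorff distance.

*Proof.* For 1, let one player control all signals. For 2, let Player $I$ supply the observations, and take the infimum over all compatible paths inside the formula. For 3, approximate the value of $\min_i(1+\varphi_i-\nu_i)/2$ for each $\nu$ in a fine grid. ∎

*Effectivity –* Below, every congruence index, Lipschitz constant and finite set has a bound computable from the preceding choices. The nets and scoring functions themselves need not be computed. These bounds suffice to compute $N$.

## 4 Window systems

Let $g$ be a function on words with $0\le g(x)\le C|x|$ and $g(tx)=t\,g(x)$. Define $g^*(x)$ as the maximum of $\sum g(W)$ over all families of disjoint factors $W$ of $x$, which we call *windows*. The function $g^*$ is superadditive and monotone under taking factors.

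A *system* consists of:

- a congruence $\equiv$ in which the empty word and each single letter form their own classes;
- an integer $s$ and a constant $C$;
- homogeneous *scores* $g_1,\dots,g_D$ with $0\le g_j(x)\le|x|$, whose *features* are $f_j=g_j^*$.

Put $\rho_j^0(x,y)=\big||x|-|y|\big|+\sum_{i\le j}|f_i(x)-f_i(y)|$ if $x\equiv y$, and $\infty$ otherwise. Let $\rho_j^{r+1}$ be the Hausdorff distance between the sets of factorizations into two parts, where two factorizations are compared by the sum of $\rho_j^r$ over their parts. We require
$$|g_j(x)-g_j(y)|\le C\rho_{j-1}^s(x,y).$$
Thus each score depends only on earlier features. We write $\rho=\rho_D^s$. Refining $\equiv$, increasing $s$ or adding scores can only increase $\rho$.

A distance $d$ is *controlled* on a regular set of words if, for every $\varepsilon>0$, some system and some constant $C$ satisfy
$$d(x,y)\le C\rho(x,y)+\varepsilon(|x|+|y|)$$
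on that set. A function $h$ is controlled if $|h(x)-h(y)|$ is.

**Proposition 1.** Every monadic distance is controlled on the runs of some automaton.

This is proved in Section 7 by induction on the rank. Sections 5 and 6 apply to any distance for which it is already known.

**Lemma 2.** (a) Consider the minimum or maximum, over factorizations into boundedly many parts subject to regular conditions, of a Lipschitz function of the lengths of the parts and of controlled functions of them. It is controlled.

(b) If $g$ is controlled, then so is $g^*$.

*Proof.* (a) Merge the systems, make $\equiv$ recognize the conditions, and increase $s$ by the number of parts.

(b) Normalize so that $g(x)\le|x|$, with $g=0$ outside its domain. Put
$$\tilde g(x)=\min\Big(|x|,\ \inf_y\big[g(y)+\varepsilon|y|+C\rho(x,y)\big]\Big).$$
This function is homogeneous, Lipschitz for $\rho$, and within $\varepsilon|x|$ of $g$. Add it as a new score. Its feature is within $\varepsilon|x|$ of $g^*$. ∎

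From now on, $C$ denotes a constant that depends only on the system and may change from line to line.

**Lemma 3 (exchange).** The congruence of a system can be refined so that the following hold.

(a) Changing durations by a total of $e$ changes $f_j$ and $g_j$ by at most $Ce$.

(b) Let $x=x_1\cdots x_n$ and $y=y_1\cdots y_n$. Assume for all $i$ that $x_i\equiv y_i$, that $|x_i|,|y_i|\le e$, and that $|x_1\cdots x_i|$ and $|y_1\cdots y_i|$ differ by at most $e$. Assume also that, for some numbers $c_i\in[0,1]$, every factor $z$ of $x$ or $y$ satisfies $|f_i(z)-c_i|z||\le e$ for all $i<j$. Then
$$|g_j(wxw')-g_j(wyw')|\le Ce\quad\text{for all }w,w'.$$
If the last assumption also holds for $i=j$, the same bound holds for $f_j$.

In particular, replacing a factor $x$ by $y\equiv x$ changes $f_j$ and $g_j$ by at most $C(|x|+|y|)$.

*Proof.* We use induction on $j$. For (a), cut both words at the same places.

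For (b), suppose that the claim holds for $f_1,\dots,f_{j-1}$ when $x_i\equiv_r y_i$. If $x_i\equiv_{r+s}y_i$, we can answer $s$ rounds of cuts: copy the cuts in $w$ and $w'$, and answer a cut in $x_i$ inside $y_i$. The resulting parts satisfy the assumptions with $O(e)$ in place of $e$. So $\rho_{j-1}^s\le Ce$, which settles $g_j$.

For $f_j$, use $\equiv_{r+s+2}$. At most two windows meet $x$ without lying inside it. Cut $y$ as they cut $x$; each of them loses at most $Ce$. The windows inside $x$ lie in a factor $z$ and score at most $c_j|z|+e$. The matching factor of $y$ offers at least $c_j|z|-Ce$. ∎

## 5 Rearranging words

Fix a distance $d$ controlled on the runs of an automaton $\mathcal A$, and a system that controls it with a given error. We assume that $\equiv$ refines $\sim_d$, recognizes the runs of $\mathcal A$ with their first and last states, and satisfies Lemma 3. Let $\equiv^+$ be $\equiv_{s+4}$, and let $\mathcal R$ be the automaton given by Theorem 1 for $\equiv^+$.

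In Sections 5 and 6, words are runs of $\mathcal A$ tagged with a run of $\mathcal R$. States, tops and loops refer to $\mathcal R$. Since $xy\equiv x$ for γ-loops, any two γ-loops can be concatenated, and a loop returns $\mathcal A$ to its starting state. We write $x\approx y$ if $x\equiv^+y$ and the two words have the same first state, last state and top.

### 5.1 Labels and derivations

A *label* $z$ has a word $\langle z\rangle$ of length 1 and a *blank fraction* $\mu(z)$. There are four kinds of labels.

- A *letter*, with $\mu=0$.
- A *blank*, which may carry any word, with $\mu=1$.
- A *product* of labels $z_1,\dots,z_n$ with positive proportions $p_i$ of sum 1. Its word is $(p_1\langle z_1\rangle)\cdots(p_n\langle z_n\rangle)$.
- A *mixture*. It is given by a finite set $G$ of labels whose words are γ-loops with top $\gamma$, a *head* $z_0\in G$, a probability vector $p$ on $G$ with $p(z_0)>0$, and a tolerance $\xi>0$. Its word is the product of the nonempty words $p(z')\langle z'\rangle$, head first.

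For products and mixtures, $\mu$ is the $p$-average over the children.

A nonempty word $x$ is *derived as* $z$ by one of the following rules, each with a *cost*.

- If $x\approx\langle z\rangle$, then $x$ may be *discarded*, at cost $2|x|$.
- A letter is derived as itself, at no cost.
- For a product, write $x=x_1\cdots x_n$ and derive each $x_i$ as $z_i$. Add $\sum_i\big||x_i|-p_i|x|\big|$ to the costs of the children.
- For a mixture, write $x=x_0\cdots x_n$ with any $n$. Derive $x_0$ as the head and the other factors as members of $G$. Add $(2/\xi)\,\|\ell-|x|p\|_1$, where $\ell(z')$ is the total length derived as $z'$.

In all cases $x\approx\langle z\rangle$; for mixtures, this is Theorem 1. A derivation is *exact* if every discarded factor is a rescaling of the word of its label, all products have exact proportions, and all mixtures satisfy $\|\ell-|x|p\|_1\le\xi|x|$.

**Lemma 4.** If $x$ is derived as $z$ at cost $K$, then some $x^\circ$ with $|x^\circ|=|x|$ and $d(x,x^\circ)\le K$ is exactly derived as $z$.

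*Proof.* Work bottom-up. Replace discarded factors, and mixtures that exceed their tolerance, by the rescaled word of their label. Rescale the children of products. Lemma 1 bounds each change by the corresponding cost. ∎

### 5.2 Matches

An *alignment of mesh $e$* cuts two words into the same number of *cells*. Corresponding cells have equal length, are $\equiv^+$-equivalent, and are either single letters or of length at most $e$.

Two factors *correspond* if they meet the same cells and their intersections with each cell are $\equiv$-equivalent. By Lemma 3, two factors that correspond to the same factor have features within $Ce$ of each other.

Suppose that these intersections are even $\equiv_s$-equivalent, and that all corresponding subfactors have $f_1,\dots,f_{j-1}$ within $e'$. Answering cuts inside cells gives
$$|g_j(x)-g_j(x')|\le C(e+e').\tag{1}$$

Fix a small $\lambda>0$. Put $\lambda_D=\lambda$ and $\lambda_{j-1}=\lambda_j/C_1$, where $C_1$ is a large constant of the system. Two words of length $T$ form a *δ-match* if they have an alignment of mesh $\delta T$ in which corresponding factors satisfy
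$$|f_j(x)-f_j(x')|\le\lambda_j|x|+\delta T\quad\text{for all }j.$$
This implies $\rho\le C(\lambda+\delta)T$. In all that follows, only $\delta$ grows with the height of a label, while $\lambda$ stays fixed.

Consider a word given as a product of *pieces*. Let $\|W\|$ be the total length of the pieces that a factor $W$ meets. Call $W$ *crossing* if it meets at least two pieces, and *large* if $|W|\ge\beta\|W\|$, for a small parameter $\beta$.

A crossing window that is not large has length at most $2\beta$ times the total length of its two end pieces. Therefore:

(†) Disjoint crossing windows of $x$ that are not large have total length at most $4\beta\|x\|$.

Define $f_j^t$ like $f_j$, except that a large window $W$ scores $g_j(W)+t|W|$.

**Lemma 5 (products).** Let $\zeta>0$, let $\beta$ be small enough, and let $\delta$ be small enough in terms of $\beta$. Let $u=u_1\cdots u_n$ and $v=v_1\cdots v_n$, where each $(u_i,v_i)$ is a δ-match. Then every factor $x$ of $u$ has a corresponding factor $x'$ of $v$ with
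$$f_j^{\lambda_j/2}(x')-\lambda_j|x|-\zeta\|x\|\ \le\ f_j(x)\ \le\ f_j^{-\lambda_j/2}(x')+\lambda_j|x|+\zeta\|x\| .$$
In particular, $(u,v)$ is a ζ-match when $\delta$ is small enough.

*Proof.* Align $u$ and $v$ by joining the given alignments. Choose $x'$ so that its intersections with the cells are $\equiv_{s+2}$-equivalent to those of $x$.

We use induction on $j$. By the induction hypothesis and Lemma 3, for $i<j$ all corresponding factors $y,y'$ satisfy
$$|f_i(y)-f_i(y')|\le\lambda_i|y|+\zeta'\|y\|,$$
where $\zeta'$ is as small as we wish.

Take an optimal family of windows in $x$. Call a window *direct* if $|W|\ge(\beta/4)\|W\|$. Drop the crossing windows that are not direct, using (†). In each piece $P$, gather the remaining non-direct windows into $O(1/\beta)$ disjoint factors, called *chunks*. Each chunk has length at most $\beta|P|/2$ and avoids the direct windows.

Drop the chunks that lie inside one cell of length at most $\delta|P|$; this costs $O(\delta/\beta)\|x\|$. Each cell now contains at most two endpoints of chunks and direct windows. We can therefore choose disjoint corresponding factors in $x'$, with $\equiv_s$-equivalent intersections.

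For a direct window $W$ with corresponding factor $W'$, inequality (1) gives $|g_j(W)-g_j(W')|\le\lambda_j|W|/4$. Hence
$$g_j(W)\le g_j(W')-\tfrac12\lambda_j|W'|+\lambda_j|W|.$$
For a chunk $y$ in a piece $P$, the given match yields $f_j(y)\le f_j(y')+\lambda_j|y|+\delta|P|$, and $y'$ is too short to contain a large window. Summing proves the second inequality.

For the first, decompose in the same way an optimal family for $f_j^{\lambda_j/2}(x')$. All its large windows are direct, and they satisfy $g_j(W')+\frac12\lambda_j|W'|\le g_j(W)+\lambda_j|W|$. The windows in chunks receive no bonus.

The last assertion follows from $f_j^{-t}\le f_j\le f_j^t$ and Lemma 3. ∎

### 5.3 Flat words

Fix a state $\gamma$ and a vector $c\in[0,1]^D$. A factor $x$ of a γ-loop is *$(j,e)$-flat* if every factor $z$ of $x$ satisfies two conditions:

- $|f_i(z)-c_i|z||\le e$ for $1\le i\le j$;
- if $|z|>e$, then $\gamma$ is an interior state of $z$.

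A γ-loop $v$ is *δ-good* if every suffix $x$ of $v$ is $(D,\eta|x|+\delta|v|)$-flat.

The constant $\eta$ is chosen as follows. Put $\omega_0=\eta$, $\omega_j=C_2\sqrt{\omega_{j-1}}$ and $\kappa_j=C_3\sqrt{\omega_{j-1}}$, for large constants $C_2,C_3$ of the system. Take $\eta$ so small that all $\omega_j$ are small and $\kappa_j\le\lambda_j/2$. It does not depend on $\delta$, $c$ or $\gamma$.

**Lemma 6 (moving a window).** Let $W$ and $x$ be $(j-1,e)$-flat, with $|x|\ge|W|+10e$. Then $x$ has a factor $W'$ whose length and score $g_j$ are within $Ce$ of those of $W$. If $W$ and $x$ are suffixes of γ-loops, then $W'$ can be chosen as a suffix of $x$ such that $|g_j(W'w)-g_j(Ww)|\le Ce$ for all $w$.

*Proof.* For γ-loops $b$ and $b'$ we have $b'\equiv_1 b'b$. So for every factorization $b=pq$, we can cut $b'$ into a left part equivalent to $b'p$ and a right part equivalent to $q$.

Suppose first that $|W|<4e$. Take $W'$ empty or, for the second assertion, take a suffix equivalent to $W$ of the last first-return γ-loop of $x$. Then apply Lemma 3.

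Otherwise, cut $W$ at visits to $\gamma$ into factors $W_1,\dots,W_n$ of length between $4e$ and $10e$. Each of them contains a γ-loop. In $x$, choose disjoint first-return γ-loops $b_0,\dots,b_n$, spaced like the endpoints of the $W_i$ up to $O(e)$. They have length at most $e$. For the second assertion, let $b_n$ end $x$.

Cut each $b_{i-1}$ so that its right part is equivalent to the prefix of $W_i$ that ends with the first γ-loop of $W_i$. For $i>1$, make the left part equivalent to $b_{i-1}$. Cut $b_n$ so that its left part is equivalent to $b_nq$, where $q$ is the part of $W$ after its last visit to $\gamma$. For the second assertion, this left part is all of $b_n$.

A γ-loop absorbs the γ-loops that follow it. Hence the factor between two consecutive cuts is equivalent to the matching $W_i$, and Lemma 3 applies. ∎

**Lemma 7.** Let $\zeta>0$ and let $\delta$ be small enough. Every suffix $x$ of a product of δ-good pieces is $(j,\omega_j|x|+\zeta\|x\|)$-flat, for all $j$.

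*Proof.* The condition on visits to $\gamma$ follows from goodness, since piece boundaries are visits. The lower bounds on features follow by superadditivity.

For the upper bounds, use induction on $j$. Write $\omega=\omega_{j-1}$, take $\beta\le\zeta/8$, and apply the induction hypothesis with an additive error much smaller than $\beta\sqrt\omega$.

Let $W$ be a large crossing window, and let $P$ be the last piece it meets. Call $W$ *short* if $|W|\le\sqrt\omega|P|$. If $W$ is not short, extend it to the end of $P$. The induction hypothesis then shows:

(‡) A large crossing window $W$ that is not short is $(j-1,3\sqrt\omega|W|)$-flat.

By Lemma 6, such a window can be moved into a rescaled good piece. It therefore scores at most $(c_j+C\sqrt\omega)|W|$.

Short windows have total length at most $\sqrt\omega|x|$. Crossing windows that are not large are covered by (†). The other windows in a piece $P$ lie in a single factor between the crossing ones. They score at most $c_j$ times its length, plus $\eta|P\cap x|+\delta|P|$. Summing proves the claim. ∎

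**Lemma 8 (rearrangement).** Let $\zeta>0$, let $\beta$ be small enough, and let $\delta$ be small enough in terms of $\beta$. Let $G$ be a finite family of δ-good loops of length 1. Let $y$ and $y'$ be products of rescaled members of $G$, both of length $T$, divided into the same number of *groups* of consecutive pieces. Assume that:

- corresponding groups have equal length, at most $\delta T$;
- the vectors that give the length occupied in a group by each member of $G$ differ, summed over all groups, by at most $\delta T$ in $\ell_1$.

If factors $x$ of $y$ and $x'$ of $y'$ have their endpoints in corresponding groups, then
$$f_j^t(x)\le f_j^{t+\kappa_j}(x')+\zeta T\qquad\text{for }t\in\{-\kappa_j,0\}.$$

*Proof.* Write $c,\kappa,\omega$ for $c_j,\kappa_j,\omega_{j-1}$. Put $t'=-\kappa/4$ if $t=-\kappa$, and $t'=\kappa/4$ if $t=0$. Let $t^+=\max(t',0)$ and $t^-=\min(t',0)$. Errors of total size $O(\beta)T$ are *negligible*.

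A *configuration* of $v\in G$ consists of disjoint windows in $v$ and possibly one further window $wv_0$, called the *borrower*. Here:

- $v_0$ is a nonempty prefix of $v$ that avoids the other windows;
- $|wv_0|\le\sqrt\omega$;
- $w$ is a $(j-1,\sqrt\omega|wv_0|)$-flat suffix of a γ-loop.

The *value* of the configuration is the sum of the scores, plus $t'$ times the total length of the borrower and the large windows, minus $(c-t')|w|$. Let $F(v)$ be the supremum of these values. Then $0\le F(v)\le c+t^++C\sqrt\omega$.

For a piece $P$ that is a rescaling of $v$, put $F(P)=|P|F(v)$. The sums of $F(P)$ over corresponding ranges of groups differ negligibly. So it suffices to prove the following two bounds, up to negligible errors.

*Upper bound: $f_j^t(x)\le\sum F(P)$, over the groups that $x$ meets.* Take an optimal family, and drop the crossing windows that are not large. Raising the bonus from $t$ to $t'$ earns at least $\kappa/4$ per unit length of the large windows.

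Let $W$ be a crossing window that is not short. It is flat by (‡). Its intersections with the pieces are flat, with errors of total size $C\sqrt\omega|W|$. For the last piece $P$, this uses $|W|>\sqrt\omega|P|$.

By Lemma 6, we can put a rescaled copy of $W$ in each intersection, losing $C\sqrt\omega|W|$ in total score and length. The raised bonus pays for this. Copies that are not large are negligible, since there are at most two in each piece.

Every remaining crossing window is short. By Lemma 7, it is a borrower for its last piece. It covers some length $\ell$ of earlier pieces, and this covered part consists of suffixes of pieces. Fill these suffixes with windows, of value at least $(c-\eta+t^-)\ell$ up to negligible errors.

We now have a configuration in every piece. For each borrower, the net change in value is at least
$$\big[(t'-t)+(c-\eta+t^-)-(c-t')\big]\ell\ \ge\ 0 .$$

*Lower bound: $f_j^{t+\kappa}(x')\ge\sum F(P)$, over the groups inside $x'$.* Choose a nearly optimal configuration in every piece, and process the pieces from right to left.

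Suppose that the current piece $P$ has a borrower $W=wv_0$. Put $\ell=|w|$ and $e=\sqrt\omega|W|$. The borrower *claims* the interval from distance $\ell+11e$ before $P$ to the end of $v_0$. If the claim leaves $x'$, stop; the remaining pieces have negligible length.

If the claim is shorter than $3\beta$ times the total length of the pieces it meets, leave it empty. Claims are disjoint, so such claims are negligible as in (†).

Otherwise, by Lemma 7, the claim contains a $(j-1,e)$-flat suffix of the preceding pieces of length at least $\ell+10e$. Lemma 6 then places in the claim a large window whose length and score are within $Ce$ of those of $W$. Its contribution to $f_j^{t+\kappa}$ exceeds that of $W$ to its configuration by at least
$$(t+\kappa-t')|W|+(c-t')\ell-C\sqrt\omega|W|.\tag{2}$$

It remains to clear the claim of windows that belong to earlier pieces.

- If the claim covers a fraction at least $1-\sqrt\omega$ of a piece, delete the whole configuration of that piece. The loss is at most $c+t^++C\sqrt\omega$ per claimed unit.
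- In a piece that is covered less, the borrower is untouched. Delete the windows that lie inside the claimed suffix. By goodness, the loss has the same rate.
- One window $V$ may straddle the left end of the claim. Say that it starts at distance $\ell'$ from the end of its piece. If $V$ is not large, or if $|V|\le\sqrt\omega\ell'$, delete it. The loss is negligible, or at most $C\sqrt\omega$ per claimed unit.
- Otherwise $V$ is $(j,2\sqrt\omega|V|)$-flat, so $g_j(V)\le(c+2\sqrt\omega)|V|$. Use Lemma 6 to put a rescaled copy of $V$ in its unclaimed part. We lose the same rate on the claimed part, and $C\sqrt\omega$ per unit on the unclaimed part. The latter loss is paid by the bonus $t+\kappa\ge t'+\kappa/4$ on the copy, or is negligible if the copy is not large.

Clearing thus costs at most $(c+t^+)\ell+C\sqrt\omega|W|$. This is covered by (2), because $t+\kappa-t'-\max(0,t'+t^+)=\kappa/4$ in both cases. ∎

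A *δ-flat label* is a product of mixtures with three properties. All its proportions are at most $\delta$. All its mixtures have tolerance $\delta$. They all use one set $G$ of labels, whose words are δ-good for the same $c$ and $\gamma$.

**Proposition 2.** Let $\zeta>0$, let $\delta$ be small enough, and let $z$ be a δ-flat label. Suppose that every word exactly derived as a member of $G$ forms a δ-match with the rescaled word of that member. Then every word $u$ exactly derived as $z$ forms a ζ-match with $|u|\langle z\rangle$.

*Proof.* Align the two words along the mixtures. Corresponding cells are $\equiv^+$-equivalent to the word of their head. Let $y$ be obtained from $u$ by replacing each child of a mixture with the rescaled word of its label; a discarded mixture is already of this form.

Lemma 5 compares $f_j$ on $u$ with $f_j^{\pm\lambda_j/2}$ on $y$. Lemma 8, used once in each direction, compares $f_j^{\pm\kappa_j}$ on $y$ with $f_j$ on $|u|\langle z\rangle$. Since $\kappa_j\le\lambda_j/2$, the inequalities combine, and the term $\lambda_j|x|$ is incurred only once. ∎

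## 6 Playing on two boards

### 6.1 The potential

Put $f_0(x)=|x|\cdot\mathrm{top}(x)/H$. Like the other features, it is monotone and superadditive. Let $\mathbf f(z)\in[0,1]^{D+1}$ be the vector $(f_0,\dots,f_D)(\langle z\rangle)$. For $\mathbf y$ and $c$ in this cube, define
$$\Phi(\mathbf y)=1+8\sum_i y_i-2\|\mathbf y\|_2^2,\qquad\Phi_c(\mathbf y)=\Phi(\mathbf y)+\|\mathbf y-c\|_2^2 .$$
We have $1\le\Phi\le\Phi_c\le1+9(D+1)$. The function $\Phi_c$ is concave, and its partial derivatives are at least 1. Hence, for a product or a mixture,
$$\Phi_c(\mathbf f(z))\ \ge\ \text{the average of }\Phi_c(\mathbf f(z'))\text{ over its children }z'.\tag{3}$$

A *board* is a strategy together with a history. A *continuation* of a board extends its history according to its strategy. Two boards are *opposed* if their strategies belong to different players and their histories lead to the same states of $\mathcal A$ and $\mathcal R$. Opposed boards have a common continuation of every length, obtained by playing the two strategies against each other.

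**Lemma 9.** For every congruence on runs there is $\pi$ such that, if $a,b\ge\pi$ and $a\equiv b\pmod\pi$, any opposed boards have equivalent continuations of lengths $a$ and $b$.

*Proof.* For each starting state, record the sets of classes that Player $O$ can force in $n$ rounds. This record ranges over a finite set and determines the record for $n+1$, so it is ultimately periodic. Choose $\pi$ so that the records for $a$ and $b$ agree. The set of classes produced by Player $O$'s strategy on its own board can then be forced on the other board. It therefore contains the class of an outcome of Player $I$'s strategy. ∎

### 6.2 Construction of labels

Fix $\theta>0$, small in terms of $\eta$, $D$ and $H$. Say that $z$ is an *$(m,\delta,c)$-description* of $x$ if $x$ is derived as $z$ at cost at most $(2\mu(z)+\delta)|x|$, and
$$m\theta\,\mu(z)\le\Phi_c(\mathbf f(z))+\delta .$$
Since $\Phi_c$ is bounded, the cost is small when $m$ is large and $\delta$ is small.

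**Proposition 3.** For every $m\ge0$ and $\delta>0$, there are a finite set $Z$ of labels and a number $L$ such that the following hold for every $c$.

(a) Every word exactly derived as $z\in Z$ forms a δ-match with the rescaled $\langle z\rangle$.

(b) Every nonempty word has an $(m,\delta,c)$-description in $Z$.

(c) For all $a,b\ge L$, opposed boards have continuations of lengths $(1\pm\delta)a$ and $(1\pm\delta)b$ with a common $(m,\delta,c)$-description in $Z$.

*Proof.* For $m=0$, take one blank for each $\approx$-class, and use Lemma 9.

Let $m\ge1$. Choose $\delta_1$ so small that, by Proposition 2 and Lemma 5, products of $\delta_1$-matches and of $\delta_1$-flat labels built on $\delta_1$-matches satisfy (a). Next choose $\sigma$, much smaller than $\delta_1$, $\theta$ and $1/m$. Finally, let $Z'$ and $L'$ be given by the induction hypothesis for $m-1$, with an accuracy much smaller than $\sigma$.

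We write $o(1)$ for quantities that tend to 0 with $\sigma$. Proportions are rounded to a finite set of positive rationals, finely enough to contribute $o(1)$. We first describe the construction for (b).

*Growing a piece.* We cut the word into pieces from left to right. A piece grows by *blocks*, and the end of each block is a *checkpoint*. The first block is one letter. If the piece has length $\ell$ at a checkpoint, the next block is the shortest factor of length at least $\ell$, or the rest of the word if there is none.

Cut this block into $O(1/\sigma)$ *items*, each of which is a single letter or has length at most $\sigma\ell$. Letters get letter labels. Each other item gets a description in $Z'$ for a vector $c_i$. This vector is the length-weighted average of $\mathbf f$ over the labels of the earlier non-letter items of the block, and is arbitrary for the first one.

The *stage* of the piece is a product label. Its children are the items of the last $\lceil\log_2(1/\sigma)\rceil+1$ blocks, preceded by one blank for everything earlier. This blank has proportion $O(\sigma)$ and is a fixed representative of its $\approx$-class. There are finitely many stages, and the piece is derived as its stage $P$ at relative cost $2\mu(P)+o(1)$.

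*Surplus.* Define
$$S(P)=\Phi_c(\mathbf f(P))-(m-1)\theta\,\mu(P).$$
Let the children of $P$ have proportions $w_i$ and vectors $\mathbf y_i$, with mean $\bar{\mathbf y}$ and variance $V$. Let $w_{\rm let}$ be the total proportion of letter items. We claim that
$$S(P)\ \ge\ \sum_iw_i\|\mathbf y_i-c\|_2^2+\|\mathbf f(P)-\bar{\mathbf y}\|_1+w_{\rm let}-o(1).\tag{4}$$

Since $\mathbf f(P)\ge\bar{\mathbf y}$ coordinatewise, we have $\Phi_c(\mathbf f(P))\ge\Phi_c(\bar{\mathbf y})+\|\mathbf f(P)-\bar{\mathbf y}\|_1$. Moreover,
$$\Phi_c(\bar{\mathbf y})=\sum_iw_i\Phi(\mathbf y_i)+V+\sum_iw_i\|\mathbf y_i-c\|_2^2 .$$
Letters have $\mu=0$ and $\Phi\ge1$. The other items satisfy $(m-1)\theta\mu_i\le\Phi(\mathbf y_i)+\|\mathbf y_i-c_i\|_2^2+o(1)$. It therefore suffices to show that $\sum w_i\|\mathbf y_i-c_i\|_2^2\le V+o(1)$.

Consider the non-letter items of one block, and let $W_i$ be the partial sums of their weights. Then $\sum w_i(W_{i-1}/W_i)\|\mathbf y_i-c_i\|_2^2$ equals the weighted sum of squared deviations from their own mean. The sum of these quantities over all blocks is at most $V$. The remaining term is at most $(D+1)\sum w_i^2/W_i$, which is $O(\sqrt\sigma)$ in total because items are small. This proves (4).

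*Closing a piece.* We stop growing at the first checkpoint with $S(P)\le4\theta$. This is never the first checkpoint, where $S(P)\ge1$.

For a union $J$ of consecutive children of $P$, define its *excess* as the sum of three terms:

- $\sum_{k=0}^D\big(f_k(J)-\sum_{i\in J}w_iy_{i,k}\big)$;
- $\sum_{i\in J}w_i\|\mathbf y_i-c\|_1$;
- the length of the letter items and of the blank in $J$.

Excess is nonnegative and superadditive. By (4), the excess of $P$ is at most $C\sqrt\theta$.

Let $\eta_1=\eta/(CH)$ with $C$ large. Call $J$ *bad* if its excess exceeds $\eta_1|J|$. The union of the bad intervals has a subcover in which no point is covered more than twice. So this union has length at most $2C\sqrt\theta/\eta_1$, which is below $1/10$ by the choice of $\theta$.

The last block makes up about half of $P$ or more. It therefore contains an item $E$ that lies in no bad interval and is at distance at least $1/10$ from the end. For every union $J$ containing $E$:

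- all letter items in $J$ have length at most $\eta_1|J|$;
- every union $J'\subseteq J$ satisfies $|f_k(J')-c_k|J'||\le\eta_1|J|$ for $0\le k\le D$.

Let $\gamma$ be the integer nearest to $Hc_0$. The case $k=0$ shows that $P$ has top $\gamma$. It also shows that $E$ is followed by three consecutive unions $U_1,U_2,U_3$, each of length $\Theta(\sigma)$ and top $\gamma$.

Cut both $\langle P\rangle$ and the actual word at an interior visit to $\gamma$ in $U_3$. The *closed piece* ends there. In its label, the part after $E$ becomes one blank, which carries the corresponding factor of $\langle P\rangle$.

The actual part after $E$ is $\approx$-equivalent to this blank. Indeed, $U_1U_2$ contains a γ-loop. So the $\equiv^+$-class of $U_1U_2p$ is the same for every run $p$ that leads on to $\gamma$ through states at most $\gamma$.

Every suffix $x$ of the new label word lies in a union that contains $E$ and has length $O(|x|+\sigma)$. Every factor of $x$ is sandwiched between two unions whose lengths differ by $O(\eta_1|x|+\sigma)$. By monotonicity of the features, the label word is $\delta_1$-good for $\gamma$ and $(c_1,\dots,c_D)$, provided that it starts in $\gamma$. This is the case for every closed piece except possibly the first.

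We start the next piece at the cut. The last piece may reach the end of the word without closing, and then its label is its current stage.

*Every piece has surplus at least $\theta$.* A piece consists of its stage at the previous checkpoint, whose surplus exceeds $4\theta$, followed by part of one block. By the proof of (4), this part contributes at least $-o(1)$. Rounding, and absorbing the oldest block into the blank, change the features by $o(1)$ (Lemma 3).

If the previous stage makes up at least a third of the piece, then (3) gives a surplus of at least $4\theta/3-o(1)$. Otherwise one letter makes up a third of the piece, and (4) applies. Since $\mu\le1$, every piece satisfies
$$m\theta\,\mu\le\Phi_c(\mathbf f).\tag{5}$$

*Assembling.* Let $T$ be the total length. Put $r_0=1$ and $r_{i+1}=\sigma\delta_1r_i/2$ for $i<\lceil1/\sigma\rceil$. Let $\tau$ be half of the last $r_i$.

Set aside the first piece and any unclosed last piece. Gather the other pieces into $O(1/\tau)$ groups, each of which is a single piece or has length at most $2\tau T$. Give each group a mixture label of tolerance $\delta_1$. Its head is the label of its first piece, and its proportions are the rounded actual ones. The set $G$ consists of all labels of closed pieces that are $\delta_1$-good for $c$ and satisfy (5).

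For some $i$, the *medium* groups, of length in $(r_{i+1}T,r_iT]$, have total length at most $\sigma T$. Longer groups are single pieces, and they separate at most $2/r_i$ stretches of groups.

Discard under a blank every stretch whose non-medium groups have total length below $\sigma r_iT$. This discards $O(\sigma)T$ in all. Every other stretch becomes a $\delta_1$-flat label, in which the medium groups receive negligible proportions.

The final label is the product of these labels, the long pieces and the pieces set aside. There are finitely many such labels. They satisfy (a) by Lemma 5 and Proposition 2. The word is derived at relative cost $2\mu+o(1)$. By (3) and (5), we have $m\theta\mu\le\Phi_c(\mathbf f)+o(1)$. This proves (b).

*Growing a piece on two boards.* We turn to (c). Assume that $a\ge b$, and call the boards long and short accordingly. We grow one piece on both boards, with the same stages. The strategies are fixed and known, so we may try out continuations and withdraw them.

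The first block is a common continuation of $L_0\ge 4L'/\sigma$ rounds, taken as letter items. Suppose that the piece has lengths $\ell_1$ and $\ell_2$ at a checkpoint. The next block consists of $n=\lceil1/\sigma\rceil$ items. Each item is obtained from the induction hypothesis (c), with requested lengths $(1+\chi)\ell_1/n$ and $\ell_2/n$, where $|\chi|\le\sigma$.

Stages use nominal proportions: equal within a block, and doubling from block to block. These are accurate up to $o(1)$ on both boards. Surplus and closing depend only on the labels, so the arguments above apply unchanged. We add these stages to our finite set, and let $\nu$ be their number.

We must bring $\ell_1/\ell_2$ from 1 up to $a/b$ while keeping $\ell_2$ bounded. As long as $\ell_1/\ell_2<3^{-\nu-1}a/b$, take $\chi=0$ and use the following rule:

> If the current stage already occurred at an earlier surviving checkpoint of this piece on the short board, withdraw the short board to that checkpoint, and leave the long board unchanged.

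After a withdrawal, the boards are still opposed, and both pieces are derived as the current stage. During this phase, the short board keeps at most $\nu$ checkpoints, while the long one keeps growing. The phase therefore ends, unless the piece closes first, with $\ell_1/\ell_2$ between $3^{-\nu-1}a/b$ and $a/b$.

Afterwards we use $\chi$ to steer the ratio to $a/b$, which takes $O(\nu/\sigma)$ blocks, and to keep it there. Hence there is a number $\Gamma$, independent of $a$ and $b$, with the following properties. The lengths of the piece always have ratio at most $2a/b$. They have ratio $(1+o(1))a/b$ whenever the short one exceeds $\Gamma$.

*Balancing the boards.* Choose $\tau_0$ much smaller than $\sigma\tau/|G|$, and choose $L\ge\Gamma/\tau_0$. We repeatedly grow a trial piece from the current histories. Call it *small* if its short length is at most $\tau_0b$. Its long length is then at most $2\tau_0a$.

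We keep on both boards the first piece, the first piece of every group, and every piece that is not small.

Every other piece is kept on *one* board only, and withdrawn from the other. It is a γ-loop, so the boards remain opposed. To choose the board, let $z$ be the label of the piece. Consider the pieces with label $z$ that were kept on one board only in the current group. If their total length on the long board, divided by $a$, is at most their total length on the short board, divided by $b$, keep the piece on the long board. Otherwise keep it on the short one. The difference between these two quantities never exceeds $2\tau_0$, so both boards make progress.

A group ends when its short length reaches $\tau b$. A piece of short length at least $\tau b$ ends the current group and forms a group by itself.

We stop when less than $\tau b$ is missing on the short board. If a trial reaches the missing length before closing, we stop it at the end of the current item and keep it on both boards.

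There are $O(1/\tau)$ groups, and corresponding groups have the same head. Their vectors of normalized lengths differ in total by $O(|G|\tau_0/\tau)+o(1)=o(1)$. Hence the label assembled from the short board also describes the long one, and both continuations have the required lengths. ∎

### 6.3 Consequences

**Corollary 2.** Assume Proposition 1 for rank $k$. Let $d$ be a distance of rank $k$, let $\Delta$ be a finite family of words of length 1, and let $\varepsilon>0$. There is a finite set $Z$ of labels over $\Delta$, with state tags, such that $\approx$ refines $\sim_d$ and:

(a) every $x$ exactly derived as $z\in Z$ satisfies $d(x,|x|\langle z\rangle)\le\varepsilon|x|$;

(b) every nonempty word $x$ over $\Delta$ is derived as some $z\in Z$ at cost at most $\varepsilon|x|$.

*Proof.* Pass to $\tilde d$ by Lemma 1(d), and take a system that controls it. Choose $\lambda$ and $\delta$ small in terms of this system, and then $m$ large. Apply Proposition 3(a) and (b). ∎

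*Proof of Theorem 3, given Proposition 1.* Let $\pi$ be given by Lemma 9 for $\sim_d$. Let the congruence of the controlling system also count letters modulo $\pi$. Choose $\lambda$, $\delta$ and $m$ as in Corollary 2, and let $N$ be a large multiple of $\pi$.

Apply Proposition 3(c) with $a=(1-2\delta)M$ and $b=(1-2\delta)N$. By Lemma 4 and Proposition 3(a), the two continuations, divided by $M$ and $N$, are both close to the same word $\langle z\rangle$.

The numbers of remaining rounds are congruent modulo $\pi$. They lie between $\delta$ and $3\delta$ times the respective horizons. Complete both plays by Lemma 9, and conclude by Lemma 1(a) and (b). ∎

## 7 Elimination of quantifiers

*Proof of Proposition 1.* At rank 0, take for each letter $a$ the score that equals $|x|$ if $x$ is the single letter $a$, and 0 otherwise. Its feature is the total duration of $a$, so $d\le\rho$.

Now let $d'$ be the distance of rank $k+1$ defined from a distance $d$ on $A\times B$. Take the automaton of Theorem 1 for $\sim_{d'}$. In this proof, loops refer to this automaton. We show by induction on $\gamma$ that $d'$ is controlled on runs with top at most $\gamma$.

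The case $\gamma=0$ concerns words with at most one letter and is immediate. A run with top $\gamma$ is the product of a run with smaller top, a γ-loop or the empty word, and another run with smaller top. So it suffices to treat γ-loops.

A γ-loop is a product of first-return γ-loops, which we call *atoms*. By the induction hypothesis, $d'$ is controlled on atoms.

*Tests –* Fix $\varepsilon>0$. Let $\Delta$ be an ε-net, for $d$, of the labelled atoms normalized to length 1. Take $Z$ from Corollary 2. We apply its derivations to sequences of labelled atoms, with two changes:

- a letter label $a$ derives any single labelled atom $x$, at cost $d(x,|x|\langle a\rangle)$;
- a factor may be discarded as $z$ whenever it is $\sim_d$-equivalent to $\langle z\rangle$.

The proof of Lemma 4 still applies.

For a γ-loop $W$ and a label $z$ occurring in $Z$, let $K_z(W)$ be the least cost of deriving some labelling of $W$ as $z$. Whether $K_z(W)$ is finite depends only on the $\sim_{d'}$-class of $W$. If it is finite, it is at most $2|W|$.

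It suffices to show that every $K_z$ is controlled on its domain. Indeed, every labelling of $W$ is derived as some $z\in Z$ at cost at most $2\varepsilon|W|$. Control of $K_z$ then gives a labelling of $W'$ derived as $z$ at cost $C\rho(W,W')+O(\varepsilon)(|W|+|W'|)$. Lemma 4 and Corollary 2(a) place both labellings close to rescalings of $\langle z\rangle$.

We use induction on $z$. Blanks are trivial. Letters are handled by the control of $d'$ on atoms, and products by Lemma 2(a).

*Mixtures –* Let $z$ be a mixture over $G$. Fix a large integer $n$ and a small $\sigma>0$. To a γ-loop $V$ derived as $z'\in G$, associate the vector
$$\big(|V|\,e_{z'},\ K_{z'}(V)\big)\in\mathbb R^G\times\mathbb R,$$
where $e_{z'}$ is the unit vector of $z'$.

A *batch* is a product of at most $2n$ such loops. Its vector is the sum of the vectors of all of them except the last, which we call *sacrificed*.

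For $q$ in a finite σ-net of the unit sphere, define $g_q(V)$ as the largest scalar product of $q$ with the vector of a batch equal to $V$. Put $g_q(V)=0$ if this is negative or if there is no such batch. By Lemma 2, every $g_q^*$ is controlled, with an error as small as we wish.

Consider an optimal derivation of $W$ as $z$. If it discards $W$, there is nothing to prove. Otherwise, sacrifice a shortest child among each successive $n$ children after the head. The sacrificed length is at most $|W|/n$. This divides the children into the head, a sequence of batches, and at most $2n$ further children.

Break the batches longer than $\sigma|W|$ into single children. Gather the other batches into $O(1/\sigma)$ factors $V_i$ of length at most $\sigma|W|$. In this way, $W$ is cut into $O(n/\sigma)$ parts.

Let $W'$ be another γ-loop. In a system with enough rounds, we can cut $W'$ into matching parts whose distances sum to at most $\rho(W,W')$. The parts that match single children keep their labels. Their lengths and costs are nearly unchanged, by induction.

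Let $\mathbf a_i$ be the total vector of the batches in $V_i$. For every $q$, we have $g_q^*(V_i)\ge q\cdot\mathbf a_i$. So the matching factor $V_i'$ contains disjoint batches whose total vector $\mathbf a_i'$ satisfies
$$q\cdot(\mathbf a_i'-\mathbf a_i)\ge-e_i,\qquad\text{where}\quad\sum_i e_i\le C\rho(W,W')+\sigma(|W|+|W'|).$$

We choose $q$ successively for each $i$, following Blackwell. Put $\mathbf d_i=\sum_{l\le i}(\mathbf a_l'-\mathbf a_l)$, and take $q$ within $\sigma$ of the direction of $-\mathbf d_{i-1}$. With $b_i=\|\mathbf a_i'-\mathbf a_i\|_2$, we get
$$\|\mathbf d_i\|_2^2\le\|\mathbf d_{i-1}\|_2^2+2\|\mathbf d_{i-1}\|_2\,(e_i+\sigma b_i)+b_i^2 .$$
Since $b_i=O(|V_i|+|V_i'|)$, it follows that
$$\max_i\|\mathbf d_i\|_2\le2\sum_i(e_i+\sigma b_i)+\Big(\sum_i b_i^2\Big)^{1/2}\le C\rho(W,W')+O(\sqrt\sigma)(|W|+|W'|).$$
Thus the chosen batches reproduce the total cost of the unsacrificed children, and their total length under each label, up to this error. In particular, they cover all of $W'$ outside the single children, except for a length of the same order plus $|W|/n$.

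It remains to label the gaps, all of which are γ-loops. Merge a gap that follows a batch with the sacrificed child of that batch. By Theorem 1, this does not change the $\sim_{d'}$-class of the child, so it can be discarded under its label. A gap at the start of $V_i'$ is $\sim_{d'}$-equivalent to $V_i'$, hence to the first child of $V_i$. Discard it under the label of that child.

We obtain a derivation of $W'$ as $z$, and
$$K_z(W')\le K_z(W)+C\rho(W,W')+O_z\big(1/n+\sqrt\sigma\big)(|W|+|W'|).$$
The same holds with $W$ and $W'$ exchanged. Since $n$ and $\sigma$ are arbitrary, $K_z$ is controlled.

This proves Proposition 1, and with it Theorems 3 and 2. ∎
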